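\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill $\Box$ \medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{The Signs in the Green Functions of $E_8(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
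The Lusztig--Shoji algorithm gives the Green functions of $E_8(q)$ up to
certain signs. These were found by Beynon and Spaltenstein in good
characteristic and, with a computer, by L\"ubeck in bad characteristic.

We give a short proof of the result for all characteristics, with no
machine computation. The one negative sign comes from a congruence
modulo~$3$.
\end{abstract}

\section{Introduction}\label{secIntro}

Let $\bG$ be a connected reductive group in characteristic $p$, defined over
$\F_q$ with Frobenius endomorphism $F$. The \emph{Green functions} of
$G(q) := \bG^F$ are the restrictions of the Deligne--Lusztig
characters~\cite{DL76} to the unipotent elements. Lusztig~\cite{Lu90} and
Shoji~\cite{Sh95} identified them with functions defined by perverse sheaves.
So they can be obtained from the algorithm in~\cite[24.]{CSV}, except that
this algorithm leaves a number of scalars open.

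For type $E_8$ and $p>5$ the scalars were determined by Beynon and
Spaltenstein~\cite{BS84}. For suitable class representatives they all equal
$1$, apart from one that belongs to the class $D_8(a_3)$ and depends on $q$
modulo $3$. Geck~\cite{Ge20} treated this class for $p=2$ by computer, and
L\"ubeck~\cite{Lue24} proved the full statement for $p=2,3,5$. L\"ubeck runs
the algorithm for each of these primes and tests the possible signs against
positivity and integrality conditions. The last signs are decided by a
machine count of the fixed points of explicit unipotent elements on the
cosets of a parabolic subgroup. Hetz~\cite{He23} recovered most of the
scalars by combining the algorithm with the character table of the Hecke
algebra. For a few classes, among them the exceptional one, he relies
on~\cite{BS84,Lue24}.

Here we prove L\"ubeck's theorem, for all $p$ at once, without running the
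algorithm and without writing down any class representative. The scalars are
the eigenvalues of the permutation which $F$ induces on the components of a
Springer fibre. This permutation commutes with a component group, which
leaves very little freedom. Only two classes need more, namely the two for
which fixed points are counted in~\cite{Lue24}. For $D_8(a_1)$ with $p=2$ we
show that $F$ normalizes two subgroups of order $2$ which generate the
component group. For $D_8(a_3)$ we compare character values at $u$ and at
$su$, where $s$ has order $3$. The tables we quote are those of the unipotent
classes, of the generalized Springer correspondence, and of Weyl group
characters and their families.

Studying the action of $F$ on the components goes back to Shoji~\cite{Sh82}
and to~\cite{BS84}, and Steps~(2) to~(4) below are in the spirit
of~\cite[\S3]{BS84}. Lusztig's restriction theorem was combined with the
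action of $F$ in~\cite{Sh07,LSh24}. In characteristic $0$ the orbits of the
component group on the components are described in~\cite{DLP88,Ho24}. The
comparison of $F$ with its powers is due to Geck~\cite[3.7]{Ge20a}, and the
change of sign of $q$ in Section~\ref{secCong} is an elementary case of
Ennola duality~\cite{Ka85}.

\section{Notations}\label{secNot}

Our general reference is~\cite{Ca85}. From now on $\bG$ is simple of type
$E_8$ over $\bar\F_p$, for any prime $p$. Let $F_p$ be its split Frobenius
endomorphism over $\F_p$, and put $F=F_p^m$, $q=p^m$. We fix an $F_p$-stable
Borel subgroup $\bB$ and an $F_p$-stable maximal torus $\bT\subseteq\bB$,
with Weyl group $W$. A set $J$ of simple roots defines a subgroup
$W_J\leq W$ and a standard parabolic subgroup $\bP_J=\bL_J\bU_J$.

An irreducible character of a Weyl group is denoted $\phi_{d,b}$, where $d$
is its degree and $b$ is the first symmetric power of the reflection
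representation that contains it. So $-1\in W$ acts on $\phi_{d,b}$ as
$(-1)^b$. For an $F$-stable maximal torus $\bT_w$ of type $w\in W$ let $Q_w$
be the Green function. For $\chi\in\mathrm{Irr}(W)$ we set
\[ R_\chi := \frac{1}{|W|}\sum_{w\in W}\chi(w)\,R^{\bG}_{\bT_w,1}. \]

Let $u$ be an element of a unipotent class $C$ and
$A(u):=C_\bG(u)/C_\bG^0(u)$. The variety $\cB_u$ of Borel subgroups
containing $u$ has pure dimension $d_u=(\dim C_\bG(u)-8)/2$. We write $X_u$
for the set of its irreducible components. It is permuted by $A(u)$, and by
$F$ if $u\in C^F$.

For $u\in C^F$ the $G(q)$-classes in $C^F$ correspond to the $F$-conjugacy
classes of $A(u)$. They are represented by the elements $u_a=gug^{-1}$, where
$g^{-1}F(g)\in C_\bG(u)$ maps to $a\in A(u)$. Conjugation by $g$ identifies
$A(u)$ and $X_u$ with $A(u_a)$ and $X_{u_a}$. Under this identification,
\emph{replacing $u$ by $u_a$ replaces $F$ by $aF$}.

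\section{Green functions and components of Springer fibres}\label{secComp}

We recall some facts from~\cite{Lu84b}. The group $A(u)\times W$ acts on the
$\ell$-adic cohomology of $\cB_u$, with $W$ acting trivially on $H^0$. As an
$A(u)$-module, the top cohomology is the permutation module on $X_u$, and
\[ H^{2d_u}(\cB_u)=\bigoplus_{\rho\in\mathrm{Irr}(A(u))}\rho\otimes V_\rho, \]
where each $V_\rho$ is zero or an irreducible $W$-module. If $V_\rho\neq0$ we
call $\rho$ a \emph{Springer character} and write $\chi_\rho$ for the
character of $V_\rho$. It occurs in no other degree of $H^*(\cB_u)$.

By~\cite{Lu90,Sh95} we have for all unipotent $u\in G(q)$
\begin{equation}\label{green}
Q_w(u)=\sum_i(-1)^i\,\Tr(Fw,H^i(\cB_u)),
\end{equation}
and the same formula holds in every connected reductive group.

Assume now that $F(u)=u$, that $F$ acts trivially on $A(u)$, and that the
Springer characters are rational valued. Let $\sigma$ be the permutation of
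$X_u$ induced by $F$. On the top cohomology $F$ acts as $q^{d_u}\sigma$.
Since $\sigma$ commutes with $A(u)\times W$, it acts on each
$\rho\otimes V_\rho\neq0$ by a root of unity $\zeta_{u,\rho}$.
Then~(\ref{green}) gives
\begin{equation}\label{scalar}
R_{\chi_\rho}(u_a)=q^{d_u}\,\zeta_{u,\rho}\,\rho(a)
\qquad\textrm{for } a\in A(u).
\end{equation}
So the $\zeta_{u,\rho}$ are exactly the scalars left open by the
Lusztig--Shoji algorithm, compare~\cite[\S\S2,3]{Ge20}. They all equal $1$
if and only if $\sigma=1$. We write $\zeta_\rho$ when $u$ is understood.

\begin{Pro}\label{perm}
Under these assumptions the following hold for $A=A(u)$.
\begin{itemize}
\item[(a)] We have $\zeta_1=1$ and $\zeta_\rho=\pm1$ for all Springer
characters $\rho$. So $\sigma^2=1$, and $\sigma$ maps each $A$-orbit to
itself.
\item[(b)] If $a\in A$ has odd order, then
\[ 0\;\leq\;\sum_\rho\zeta_\rho\,\chi_\rho(1)\,\rho(a)\;\leq\;
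\sum_\rho\chi_\rho(1)\,\rho(a), \]
with sums over the Springer characters.
\item[(c)] Suppose that $A$ acts on $X_u$ through a quotient $S_3$ whose
irreducible character $\tau$ of degree $2$ is a Springer character. Then
$\zeta_\tau=1$. If moreover the permutation character of some $A$-stable
subset of $X_u$ contains $\tau$ more often than the trivial character, then
$\sigma=1$.
\end{itemize}
\end{Pro}

\begin{Prf}
(a) On the $A$-invariants $\sigma$ is a scalar, and it permutes the basis of
orbit sums. So it is the identity there. Its trace on the $\rho$-isotypic
component is $\rho(1)|A|^{-1}\sum_a\rho(a)\Tr(\sigma a)\in\Q$. Hence
$\zeta_\rho$ is rational.

(b) The two sums count the fixed points of $\sigma a$ and of $a$ on $X_u$.
By~(a) the permutation $a$ is a power of $\sigma a$.

(c) An orbit of length $1$, $2$, $3$ or $6$ contains $\tau$ with multiplicity
$0$, $0$, $1$ or $2$, respectively. So there is an orbit of length $3$ or
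$6$, and the last hypothesis forces one of length $6$. On an orbit of length
$3$ only the identity commutes with $S_3$, so such an orbit gives
$\zeta_\tau=1$. On an orbit of length $6$ the map $\sigma$ is the right
translation by some $b\in S_3$. It is a scalar on each isotypic component of
the regular representation, so $b$ is central and $b=1$. All irreducible
characters of $S_3$ occur in this orbit, hence all $\zeta_\rho$ equal $1$.
\end{Prf}

\section{Restriction to parabolic subgroups}\label{secRes}

The generalized Springer correspondence~\cite[6.5]{Lu84b} assigns to each
pair $(u,\rho)$ with $\rho\in\mathrm{Irr}(A(u))$ a \emph{series}, given by a
cuspidal pair of a Levi subgroup $\bL_0$, and an irreducible character
$\chi_\rho$ of $N_\bG(\bL_0)/\bL_0$. The Springer characters are those with
$\bL_0=\bT$, and $\rho$ is called cuspidal if $\bL_0=\bG$.

Let $\bP=\bL\bU$ be the standard parabolic subgroup for $J$. Let $u\in\bG^F$
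and $v\in\bL^F$ be unipotent, and let $A_\bL(v)$ be the component group of
$C_\bL(v)$. The variety
\[ Y=\{g\in\bG\mid\; g^{-1}ug\in v\bU\} \]
has dimension at most $e=(\dim C_\bG(u)+\dim C_\bL(v))/2+\dim\bU$. Let
$X_{u,v}$ be the set of its components of dimension $e$. Left and right
translations give commuting actions of $A(u)$ and $A_\bL(v)$ on $X_{u,v}$,
and $F$ acts as well.

We use the \emph{restriction theorem}~\cite[8.3]{Lu84b}, in the form
of~\cite[1.2]{Sp85}. It says that the multiplicity of
$\rho\otimes\bar\rho'$ in the permutation character of $A(u)\times A_\bL(v)$
on $X_{u,v}$ is zero unless $(u,\rho)$ and $(v,\rho')$ lie in the same
series. If they do, it is the multiplicity of $\chi_{\rho'}$ in the
restriction of $\chi_\rho$ to $N_\bL(\bL_0)/\bL_0$. In particular, no
cuspidal $\rho$ occurs when $\bL\neq\bG$.

\begin{Pro}\label{subset}
Let $v$ be regular in $\bL$ and $\psi=1$, or let $v=1$ and $\psi=\sgn$. Then
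$X_{u,v}/A_\bL(v)$ embeds in $X_u$, compatibly with the actions of $A(u)$ and
$F$. A Springer character $\rho$ has multiplicity
$\langle\chi_\rho,\psi\rangle_{W_J}$ in the permutation characters of $A(u)$
on both $X_{u,v}$ and $X_{u,v}/A_\bL(v)$.
\end{Pro}

\begin{Prf}
In both cases the Springer fibre $\cB_v^\bL$ is irreducible, being a point or
the flag variety of $\bL$. So only the trivial character of $A_\bL(v)$ is a
Springer character, and it corresponds to $\psi$. The restriction theorem now
gives the multiplicities.

Let $C'$ be the $\bL$-class of $v$ and
$\cP=\{g\bP\mid\; g^{-1}ug\in C'\bU\}$. This is the quotient of $Y$ by the
right action of $C_\bL(v)\bU$. So $X_{u,v}/A_\bL(v)$ is the set of components
of $\cP$ of dimension $d_u-\dim\cB_v^\bL$. The preimage of $\cP$ in $\cB_u$
is locally closed and proper over $\cP$, with irreducible fibres
$\cB_v^\bL$. Taking preimages of components and then closures gives the
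embedding.
\end{Prf}

\section{A congruence modulo 3}\label{secCong}

\begin{Pro}\label{cong}
Let $p\neq3$ and let $u\in G(p)$ be unipotent. Assume that $C_\bG^0(u)$ is
unipotent and that $A(u)\cong S_3$, with trivial action of $F_p$. Let $\rho$
be a Springer character with $\chi_\rho=\chi=\phi_{d,b}$, such that $2R_\chi$
is a generalized character of $G(q)$ for each power $q$ of $p$. Then for each
such $q$
\[ \zeta_{u,\rho}\equiv q^{\,b-d_u}\pmod 3. \]
\end{Pro}

\begin{Prf}
Put $\bZ=C_\bG(u)$. By Lang's theorem $\bZ^{F_p}$ maps onto $A(u)$, so it
contains an element $s$ of order $3$. This element is semisimple and does not
lie in $\bZ^0$. Its centralizer $\bH=C_\bG(s)$ is connected reductive,
because $\bG$ is simply connected.

We first locate $u$ in $\bH$. The image of $s$ generates its own centralizer
in $S_3$, so $C_\bH(u)=\langle s\rangle\times C_{\bZ^0}(s)$. The second
factor is unipotent, and it is connected by~\cite[9.3]{Bo91}. Therefore $\bH$
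is semisimple, $u$ is distinguished in $\bH$, and $u$ has connected
centralizer in the adjoint group of $\bH$. A semisimple centralizer of an
element of order $3$ has type $A_8$ or $E_6+A_2$. In type $A$ only the
regular class is distinguished. In type $E_6$ the distinguished classes are
the regular class, the subregular class, and one more whose component group
in the adjoint group has order $2$~\cite[Table~22.1.3]{LS12}. So $u$ is
regular in each simple factor of $\bH$, except that it may be subregular in a
factor $E_6$.

Thus $\cB_u^\bH$ is a point, or a tree of six projective lines, one for each
simple root of $E_6$~\cite[3.10]{St74}. In the second case $H^1$ vanishes,
and $H^2$ is the quotient of $H^2$ of the flag variety that belongs to the
factor $E_6$. By~(\ref{green}), for every $F$-stable maximal torus $\bS$ of
$\bH$,
\[ Q_\bS^\bH(u)=1+\Tr(F,M). \]
Here $M=0$ in the first case. In the second case $M$ is spanned by the roots
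of the factor $E_6$ in $X(\bS)\otimes\Q$, where $X(\bS)$ is the character
group. Let $r$ be the character of the Weyl group $W_\bH$ on $M$.

Let $\delta=\pm1$ with $\delta\equiv q\pmod3$, and view $\delta$ as an
element of $W$. On $\bT_\delta$ the map $F$ is $t\mapsto t^{\delta q}$, so it
fixes all elements of order $3$. One of these is conjugate to $s$ in $\bG$,
and hence in $G(q)$ since $\bH$ is connected. So we may assume that
$\bT_\delta\subseteq\bH$. The torus of $\bH$ obtained by twisting
$\bT_\delta$ with $y\in W_\bH$ has type $\delta y$ in $\bG$, and its Green
function in $\bH$ has the value $1+\delta q\,r(y)$ at $u$.

Writing $w_\bS$ for the type of $\bS$, we have
$R_\chi=|G(q)|^{-1}\sum_\bS|\bS^F|\chi(w_\bS)R_{\bS,1}^\bG$, summed over all
$F$-stable maximal tori of $\bG$. The character formula~\cite[4.2]{DL76} now
yields
\begin{align*}
R_\chi(su)&=\frac1{|\bH^F|}\sum_{\bS\subseteq\bH}|\bS^F|\,\chi(w_\bS)\,
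Q_\bS^\bH(u)
=\frac1{|W_\bH|}\sum_{y\in W_\bH}\chi(\delta y)\,(1+\delta q\,r(y))\\
&=\delta^b\bigl(\langle\chi,1\rangle_{W_\bH}
+\delta q\,\langle\chi,r\rangle_{W_\bH}\bigr)\;\equiv\;q^b\,c\pmod3.
\end{align*}
The integer $c=\langle\chi,1+r\rangle_{W_\bH}$ does not depend on $q$.

As $s$ has order $3$ and commutes with $u$, the values of a generalized
character at $u$ and $su$ are congruent modulo $1-e^{2\pi i/3}$. We apply
this to $2R_\chi$, whose values at these two elements are rational integers.
With~(\ref{scalar}) we obtain
\[ q^{d_u}\,\zeta_{u,\rho}\,\rho(1)\equiv q^b\,c\pmod3. \]
For $q=p^2$ we have $\zeta_{u,\rho}=1$, because $F_p^2$ acts trivially on
$X_u$ by Proposition~\ref{perm}(a). Hence $c\equiv\rho(1)\not\equiv0$, and
the claim follows.
\end{Prf}

\section{Application to $\mathbf{E_8(q)}$}\label{secE8}

We use Mizuno's names for the unipotent classes, as do~\cite{Sp85,Lue24}.

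\begin{Thm}[\cite{BS84} for $p>5$, \cite{Lue24} for $p\leq5$]\label{thm}
Let $C$ be a unipotent class of $\bG$. Unless $C=D_8(a_3)$ and
$q\equiv-1\pmod3$, there is $u\in C^F$ such that $F$ acts trivially on $A(u)$
and $\zeta_{u,\rho}=1$ for all Springer characters $\rho$.

In the excluded case $A(u)\cong S_3$, and the $u\in C^F$ with trivial action
of $F$ on $A(u)$ form a single $G(q)$-class. For them $\zeta_{u,\sgn}=-1$,
and the other two scalars equal $1$.
\end{Thm}

We take the following from Spaltenstein's tables~\cite{Sp85} (see
also~\cite{Lu22}, and~\cite[13.3]{Ca85} for $p>5$). If $A(u)$ is abelian,
then it has at most one non-trivial Springer character. The classes with
non-abelian $A(u)$ are these eight, listed with their Bala--Carter names.
\[
\begin{array}{llll}
\hline
C & & A(u) & \chi_\rho \textrm{ for the Springer characters }\rho\\
\hline
D_4(a_1) & D_4(a_1) & S_3 &
 \phi_{1400,37},\ \phi_{1008,39},\ \phi_{56,49}\\
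D_4(a_1){+}A_1 & D_4(a_1){+}A_1 & S_3 &
 \phi_{1400,32},\ \phi_{1575,34},\ \phi_{350,38}\\
A_5{+}A_2 & E_7(a_5) & S_3 &
 \phi_{7168,17},\ \phi_{5600,19},\ \phi_{448,25}\\
A_8 & E_8(a_6) & S_3 &
 \phi_{1400,8},\ \phi_{1575,10},\ \phi_{350,14}\\
E_7(a_2){+}A_1 & E_8(b_5) & S_3\times\Z/(2,p) &
 \phi_{1400,7},\ \phi_{1008,9},\ \phi_{56,19}\\
D_8(a_3),\ p\neq3 & E_8(b_6) & S_3 &
 \phi_{2240,10},\ \phi_{175,12},\ \phi_{840,13}\\
2A_4 & E_8(a_7) & S_5 &
 \phi_{4480,16},\ \phi_{5670,18},\ \phi_{4536,18},\\
 & & & \phi_{1680,22},\ \phi_{1400,20},\ \phi_{70,32}\\
D_8(a_1),\ p=2 & E_8(a_5) & \textrm{dihedral, order }8 &
 \phi_{700,6},\ \phi_{300,8},\ \phi_{50,8}\\
\hline
\end{array}
\]
In the first six rows the Springer characters are $1,\tau,\sgn$ of $S_3$, in
this order. For $S_5$ they are given by the partitions $5$, $41$, $32$,
$311$, $221$, $2111$. In the last row they are three linear characters
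$1,\epsilon',\epsilon''$. The fourth linear character $\epsilon'\epsilon''$
of the dihedral group is cuspidal. Its character $\theta$ of degree $2$ lies
in the series with $\bL_0$ of type $D_4$, where
$N_\bG(\bL_0)/\bL_0=W(F_4)$, and $\chi_\theta$ is one of the two characters
$\phi_{8,3}$.

\medskip
\textbf{Step (1): a first choice of $u$.}
By the classification in~\cite{Mi80}, \cite[Table~22.2.1]{LS12}, the class
$C$ is $F_p$-stable, and $C^{F_p}$ splits into as many $G(p)$-classes as
$A(u)$ has conjugacy classes. So for $u\in C^{F_p}$ the map $F_p$ fixes every
conjugacy class of $A(u)$. For abelian groups and for the groups in the
table, such an automorphism is inner. After replacing $u$ by a suitable $u_a$
we have $u\in C^{F_p}$ with $F_p$, and hence $F$, acting trivially on $A(u)$.
(This well known reduction is also the start of the proof in~\cite{Lue24}.)

All Springer characters are rational valued. For non-abelian $A(u)$ this is
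clear. For abelian $A(u)$ the Galois conjugates of a Springer character also
occur in the permutation character on $X_u$, and at most one non-trivial
character occurs there. So Section~\ref{secComp} applies.

\medskip
\textbf{Step (2): abelian $A(u)$.}
If only the trivial character is a Springer character, then $\sigma=1$.
Otherwise let $\rho$ be the non-trivial one. It has order $2$, so there is
$a\in A(u)$ with $\rho(a)=\zeta_\rho$. Then $aF$ acts trivially on $A(u)$ and
on $X_u$, and $u_a$ is the required element.

\medskip
\textbf{Step (3): the class $2A_4$.}
For a $5$-cycle, Proposition~\ref{perm}(b) reads
\[ 0\leq4480-5670\,\zeta_{41}+1680\,\zeta_{311}-70\,\zeta_{2111}\leq420. \]
This forces $\zeta_{41}=\zeta_{311}=\zeta_{2111}=1$. For a $3$-cycle it then
reads
\[ 10220-4536\,\zeta_{32}-1400\,\zeta_{221}\leq4284, \]
so $\zeta_{32}=\zeta_{221}=1$.

\medskip
\textbf{Step (4): the first five rows of the table.}
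By Propositions~\ref{perm}(c) and~\ref{subset} it suffices to find $J$ and
$\psi\in\{1,\sgn\}$ with
$\langle\chi_\tau,\psi\rangle_{W_J}>\langle\chi_1,\psi\rangle_{W_J}$. The
following choices work.
\[
\begin{array}{lcccc}
\hline
C & J & \psi & \langle\chi_1,\psi\rangle & \langle\chi_\tau,\psi\rangle\\
\hline
D_4(a_1){+}A_1 \textrm{ and } A_8 & \emptyset & 1 & 1400 & 1575\\
E_7(a_2){+}A_1 & A_3 & \sgn & 5 & 6\\
D_4(a_1) & A_3 & 1 & 5 & 6\\
A_5{+}A_2 & D_4 & 1 & 16 & 20\\
\hline
\end{array}
\]
The third line is the second one tensored with $\sgn$. The second and fourth
lines follow from the character values below~\cite{Fr70}. We list the classes
of $W(A_3)$ and the even classes of $W(D_4)$ by Carter type, with the number
of elements of each type. The last two characters vanish on odd elements.
\[
\begin{array}{l|rrrrr}
W(A_3) & 1 & A_1 & 2A_1 & A_2 & A_3\\
\textrm{number} & 1 & 6 & 3 & 8 & 6\\ \hline
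\phi_{1400,7} & 1400 & 350 & 60 & 95 & 20\\
\phi_{1008,9} & 1008 & 252 & 24 & 90 & 24
\end{array}
\]
\[
\begin{array}{l|rrrrrr}
W(D_4) & 1 & 2A_1 & 4A_1 & A_2 & D_4(a_1) & D_4\\
\textrm{number} & 1 & 18 & 1 & 32 & 12 & 32\\ \hline
\phi_{7168,17} & 7168 & 0 & 0 & -128 & 0 & 0\\
\phi_{5600,19} & 5600 & -80 & 0 & -10 & 16 & -6
\end{array}
\]

\medskip
\textbf{Step (5): the class $D_8(a_3)$, $p\neq3$.}
Since $S_3$ has trivial centre, $F$ acts trivially on $A(u_a)$ only for
$a=1$. This gives the uniqueness of the $G(q)$-class. We have
$\zeta_1=\zeta_\tau=1$ by Proposition~\ref{perm}.

The group $C_\bG^0(u)$ is unipotent of dimension
$28$~\cite[Table~22.1.1]{LS12}, so $d_u=10$. The character
$\chi_\sgn=\phi_{840,13}$ lies in the family
$\{\phi_{2240,10},\phi_{1400,11},\phi_{840,13}\}$, whose associated group has
order $2$. So $2R_{\chi_\sgn}$ is a signed sum of four unipotent characters
for every $q$~\cite[4.13, 4.23]{Lu84a}. Proposition~\ref{cong} gives
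\[ \zeta_\sgn\equiv q^{13-10}\equiv q\pmod3. \]

\medskip
\textbf{Step (6): the class $D_8(a_1)$, $p=2$.}
Choose $a\in A(u)$ with $\epsilon'(a)=\zeta_{\epsilon'}$ and
$\epsilon''(a)=\zeta_{\epsilon''}$, and replace $u$ by $u_a$. Now $F$ acts
trivially on $X_u$. As $a$ need not be central, we have to prove that $F$
still acts trivially on $A=A(u)$.

Let $\bL\supseteq\bL_0$ be a standard Levi subgroup of type $E_6$, $D_7$ or
$E_7$, and let $v\in\bL^F$ be regular unipotent. The cuspidal pair of $\bL_0$
is supported on the regular class. So the trivial character of
$W'=N_\bL(\bL_0)/\bL_0$ corresponds to a pair
$(v,\rho')$~\cite[9.5]{Lu84b}. By the restriction theorem, $\theta$ occurs in
$X_{u,v}$ whenever $\chi_\theta$ has a non-zero $W'$-fixed vector.

For $E_6$ the group $W'$ is a parabolic subgroup of type $A_2$ in $W(F_4)$.
For $D_7$ and $E_7$ we get the two standard parabolic subgroups of order
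$48$. Each $\phi_{8,3}$ has fixed vectors under both standard parabolic
subgroups of type $A_2$, and under one of the two subgroups of order
$48$~\cite{Al05}. For $\chi_\theta$ this is not the one from $E_7$. Indeed,
there $X_{u,v}$ is empty by Proposition~\ref{subset}, because $\phi_{700,6}$
cannot occur in the permutation character $1_{W(E_7)}^W$ of degree $240$.
Hence $\theta$ occurs in $X_{u,v}$ for both $E_6$ and $D_7$.

In each of these two cases choose $x\in X_{u,v}$ in an $A$-orbit containing
$\theta$, and let $K\leq A$ be its stabilizer. Then $K$ does not contain the
centre of $A$. Also $K\neq1$, since the cuspidal character
$\epsilon'\epsilon''$ does not occur. So $K$ is generated by a non-central
involution, and $1_K^A=1+\theta+\lambda$ with
$\lambda\in\{\epsilon',\epsilon''\}$. From~\cite{Al05} we have
\[ \langle\phi_{50,8},1\rangle_{W(E_6)}=0,\qquad
\langle\phi_{300,8},1\rangle_{W(D_7)}=0. \]
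By Proposition~\ref{subset} this means $\lambda=\epsilon'$ for $E_6$ and
$\lambda=\epsilon''$ for $D_7$. So the two groups $K$ are not conjugate, and
together they generate $A$.

Finally, $F$ acts trivially on $X_{u,v}/A_\bL(v)\subseteq X_u$. So $F(x)$
lies in the $A_\bL(v)$-orbit of $x$, and therefore has the same stabilizer in
$A$. Thus $F(K)=K$ in both cases. As $|K|=2$, the map $F$ fixes a set of
generators of $A$. This completes the proof of Theorem~\ref{thm}.
\hfill$\Box$

\medskip
\textbf{Remarks.}
The exception is visible in the Springer correspondence: $\phi_{840,13}$ is
the only character $\phi_{d,b}$ in the first table for which $b-d_u$ is odd.

Our proof does not say which of Mizuno's representatives are the elements $u$
of Theorem~\ref{thm}. For information of that kind we refer to the
computations in~\cite{Ge20,He23,Lue24}.

\end{document}
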